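\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\deq}{\overset{d}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}[1]{\llbracket #1\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Permutation invariance and causality]{Permutation invariance of directed polymers: causality, periodic environments, and a classification}
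\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which joint laws of partition functions in the inhomogeneous inverse-gamma polymer are preserved when the rows and columns are rearranged along with their parameters. We prove that the joint law attached to a family of boxes is preserved under an explicit condition on pairs of boxes, which we call causality. The result holds in the plane and in periodic environments with an arbitrary lattice of periods. It extends the permutation invariance theorems of Engel et al.\ and gives shift invariance for polymers that wind around a cylinder. In the plane we prove that causality is also necessary. This classifies the identities of this type that hold for all parameter values, and shows that they are detected by the means and covariances of the free energies. We obtain the same converse on cylinders and tori under a nondegeneracy assumption. All of these theorems also hold for exponential and geometric last-passage percolation.
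\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Solvable growth models have far more symmetry than their definitions suggest. An early example is Weber's theorem that exponential queues in series are interchangeable \cite{Web79}. For the inverse-gamma polymer started from one point, symmetry in the row and column parameters can be read off from Whittaker functions \cite{COSZ14,OSZ14}. With several starting points, new identities appear. Borodin, Gorin, and Wheeler \cite{BGW22} discovered shift invariance, and Galashin \cite{Gal21} and Dauvergne \cite{Dau22} placed it in larger families of hidden symmetries. Bates, Emrah, Martin, Sepp\"al\"ainen, and Sorensen \cite{BEMSS26} proved a permutation invariance with many fixed endpoints and used it to describe the Busemann process.

Engel, Kra-Caskey, Lazorenko, Maia de Oliveira, Sorensen, Wong, Xu, and Zhang \cite{EKL25} carried permutation invariance to a periodic environment, by means of the periodic Pitman transform of \cite{CGS26}. Their Theorem 1.5 allows the column parameters of a vertically periodic inverse-gamma polymer to be permuted, and their Theorem 1.6 allows both sets of parameters to be permuted in the plane. In both theorems the endpoints stay fixed, and no parameter may be carried past an endpoint.

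In this paper we replace these restrictions by a condition that is sharp in the plane. Our first main result, Theorem \ref{thm:main}, proves invariance for every \emph{causal} family of endpoints and every lattice of periods. Endpoints may move, parameters may pass them, and paths may wind any number of times.

Our second main result, Theorem \ref{thm:plane}, shows that in the plane there are no other identities of this type. Theorem \ref{thm:converse} gives a converse in periodic environments, and Section \ref{sec:zero_intro} states the zero-temperature versions.

\subsection{Polymers with an arbitrary lattice of periods}

A \emph{rectangle} is a set $u=I_u\times J_u$, where $I_u$ and $J_u$ are nonempty, possibly unbounded, intervals of $\Z$. We call their elements the columns and rows of $u$. A \emph{box} is a finite rectangle.

\begin{definition}\label{def:shape}
Let $X=(X_x)_{x\in\Z^2}$ be real weights and let $u$ be a box. For $1\le k\le \min(|I_u|,|J_u|)$, set
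\begin{equation}\label{eq:Zk}
Z_k^X(u):=\sum_\pi\prod_{x\in\pi}e^{X_x},
\end{equation}
where $\pi$ runs over the families of $k$ disjoint up-right paths from the $k$ lowest sites of the left column of $u$ to the $k$ highest sites of its right column. The \emph{shape} of $u$ is the vector $\sh^X(u):=(Z_k^X(u))_k$. Its first entry $Z^X(u):=Z_1^X(u)$ is the point-to-point partition function between the lower left and upper right corners of $u$.
\end{definition}

The paths in \eqref{eq:Zk} fill a triangle of side $k$ at each of these two corners. Hence $Z_k^X(u)$ is also the partition function from the $k$ leftmost sites of the bottom row to the $k$ rightmost sites of the top row. In particular, shapes are unchanged when the box and the weights are translated, transposed, or rotated by $180^\circ$.

Fix a subgroup $\Lambda\subseteq\Z^2$. The choice $\Lambda=\{0\}$ gives the plane, $\{0\}\times N\Z$ gives the cylinder of \cite{EKL25}, and other choices give slanted cylinders and tori. \emph{Parameters} are sequences $a,b\in\R^\Z$ such that $a_i+b_j>0$, $a_{i+p}=a_i$, and $b_{j+q}=b_j$ for all $i,j\in\Z$ and $(p,q)\in\Lambda$. The associated \emph{environment} $X$ is constant on each coset of $\Lambda$ and independent over distinct cosets, and $e^{-X_{(i,j)}}$ has the $\mathrm{Gamma}(a_i+b_j)$ distribution. A common scale parameter would only multiply each $Z_k$ by a constant, so we take it to be $1$.

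\subsection{Invariance for causal families}\label{sec:main}

A \emph{rearrangement} is a map $\phi(i,j)=(\sigma(i),\tau(j))$, where $\sigma$ and $\tau$ are bijections of $\Z$, such that $\phi(x+\lambda)=\phi(x)+\lambda$ for all $x\in\Z^2$ and $\lambda\in\Lambda$. Then $\phi X:=X\circ\phi^{-1}$ is an environment with the permuted parameters $a\circ\sigma^{-1}$ and $b\circ\tau^{-1}$.

A family of rectangles is \emph{periodic} if it is closed under translation by $\Lambda$. A pair of sites $x,y$ is \emph{timelike} if $(x_1-y_1)(x_2-y_2)>0$.

\begin{definition}
A periodic family $E$ of boxes is \emph{causal} for $\phi$ if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For every $u\in E$, the set $\phi(u)$ is a box.
\item\label{C2} Whenever $u,v\in E$, $y\in u\cap v$, and $x\in(I_u\setminus I_v)\times(J_u\setminus J_v)$, the pair $x,y$ is timelike if and only if the pair $\phi(x),\phi(y)$ is timelike.
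\end{enumerate}
\end{definition}

In \ref{C2}, the pair $x,y$ is timelike exactly when a path across $u$ can visit both $x$ and $v$. The condition asks that $\phi$ neither create nor destroy this possibility.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be any subgroup of $\Z^2$, let $\phi$ be a rearrangement, and let $E$ be causal for $\phi$. Then, for all parameters $a,b$,
\begin{equation}\label{eq:main}
\bigl(\sh^{X}(u):u\in E\bigr)\deq\bigl(\sh^{\phi X}(\phi(u)):u\in E\bigr).
\end{equation}
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:invariance}. Its combinatorial core is Proposition \ref{prop:structure}: either a causal family splits into two parts that cross each other, or $\phi$ moves each of its connected pieces by a single translation or rotation. The periodic Pitman transform handles the second case, and a conditional independence from \cite{Dau22} joins the parts in the first.

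To describe some special cases, write $v\preceq u$ if $I_v\subseteq I_u$ and $J_v\supseteq J_u$, so that $v$ crosses $u$ from bottom to top. For families of rectangles, write
\[
E^-\preceq E^+\quad\text{if}\quad v\preceq u\ \text{ for all }v\in E^-\text{ and }u\in E^+\text{ with }u\cap v\neq\varnothing .
\]

\smallskip\noindent\textbf{Fixed endpoints.}
Let $E$ consist of all boxes $u$ such that $\sigma$ preserves each of the two half-lines of $\Z\setminus I_u$ and $\tau$ preserves each of the two half-lines of $\Z\setminus J_u$. Then $\phi(u)=u$, and in \ref{C2} the map $\phi$ preserves the signs of both $x_1-y_1$ and $x_2-y_2$. So $E$ is causal. The multi-path partition functions in \cite[Theorems 1.5 and 1.6]{EKL25} are Lindstr\"om--Gessel--Viennot determinants in the variables $Z^X(u)$, $u\in E$. Both theorems follow, now for every $\Lambda$ and with rows and columns permuted at once.

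This family is usually not the only causal one with fixed endpoints. On the cylinder $\Lambda=\{0\}\times N\Z$ with $N\ge3$, let $\sigma$ exchange $1$ and $4$, let $\tau=\id$, and take the translates of
\[
u=\ii{1,4}\times\ii{2,3}\quad\text{and}\quad v=\ii{2,3}\times\ii{1,n}.
\]
The two parameters pass both endpoints of $v$, so \cite[Theorem 1.5]{EKL25} does not apply. Yet \ref{C2} is vacuous whenever $n\not\equiv2\pmod N$.

\smallskip\noindent\textbf{Shift invariance on the cylinder.}
Let $\Lambda=\{0\}\times N\Z$, let $a$ be constant, and let $E^-\preceq E^+$ be periodic families of boxes of arbitrary heights. Suppose that $I_v\subseteq\ii{k,\ell}$ for $v\in E^-$ and $I_u\supseteq\ii{k,\ell+1}$ for $u\in E^+$. Then the joint law of all the shapes is unchanged when $E^-$ moves one step to the right and $E^+$ stays in place. Indeed, take $\tau=\id$ and let $\sigma$ be the cycle $k\mapsto k+1\mapsto\cdots\mapsto\ell+1\mapsto k$. Condition \ref{C2} is vacuous for two boxes from different families. For two boxes from the same family, $\sigma$ preserves the sign of $x_1-y_1$.

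\smallskip\noindent\textbf{Endpoints on down-right paths.}
Suppose that \ref{C1} holds and that, in each of $E$ and $\phi(E)$, the lower left corners lie on one down-right path and the upper right corners lie on another. Then no pair in \ref{C2} is timelike before or after applying $\phi$, so \eqref{eq:main} holds.

\subsection{Classification of invariances}

In the plane, Theorem \ref{thm:main} is the best possible statement, even if the new endpoints may be chosen freely.

\begin{theorem}\label{thm:plane}
Let $\Lambda=\{0\}$, let $\phi$ be a rearrangement, let $E$ be any family of boxes, and let $f$ be any map from $E$ to the set of boxes. The following are equivalent.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item\label{it:law} For all parameters, $\bigl(\sh^X(u):u\in E\bigr)\deq\bigl(\sh^{\phi X}(f(u)):u\in E\bigr)$.
\item\label{it:cov} For all parameters, the processes $\bigl(\log Z^X(u):u\in E\bigr)$ and $\bigl(\log Z^{\phi X}(f(u)):u\in E\bigr)$ have the same means and covariances.
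\item\label{it:causal} The family $E$ is causal for $\phi$, and $f(u)=\phi(u)$ for all $u\in E$.
\end{enumerate}
\end{theorem}

For the periodic converse, we say that the horizontal sides of $I\times\ii{c,d}$ have heights $c-\frac12$ and $d+\frac12$.

\begin{theorem}\label{thm:converse}
Let $\phi$ be a rearrangement and let $E$ be a periodic family of boxes satisfying \ref{C1}. Assume one of the following.
\begin{enumerate}[label=(\alph*),font=\normalfont]
\item\label{it:small} $\Lambda=M\Z\times N\Z$ with $M,N\ge0$, and for all $u,v\in E$ at most one $\lambda\in\Lambda$ has $u\cap(v+\lambda)\ne\varnothing$.
\item\label{it:generic} $\Lambda=\{0\}\times N\Z$ with $N\geq1$, $\tau=\id$, and the horizontal sides of a set of representatives of $E/\Lambda$ have distinct heights modulo $N$.
\end{enumerate}
Suppose that, for all parameters and all $u,v\in E$,
\begin{equation}\label{eq:cov}
\Cov\bigl(\log Z^X(u),\log Z^X(v)\bigr)=\Cov\bigl(\log Z^{\phi X}(\phi(u)),\log Z^{\phi X}(\phi(v))\bigr).
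\end{equation}
Then $E$ is causal for $\phi$.
\end{theorem}

Both theorems are proved in Section \ref{sec:converse}. Case \ref{it:generic} is the setting of \cite[Theorem 1.5]{EKL25}, with endpoints in general position and no bound on the winding.

\begin{remark}
Some assumption is needed in Theorem \ref{thm:converse}. Take $\Lambda=\{0\}\times\Z$ and let $\phi$ exchange columns $1$ and $2$. The translates of $\ii{1,2}^2$ and $\{(1,1)\}$ do not form a causal family, but \eqref{eq:main} holds because $\sh^X(\ii{1,2}^2)$ is symmetric in the two column weights. We do not classify such degenerate periodic cases. Theorem \ref{thm:plane} also makes no claim about identities that require special parameters, such as i.i.d.\ weights.
\end{remark}

\subsection{Comparison to known hidden symmetries}

In the plane, the closest work is \cite{Dau22}. There, Dauvergne shows that the horizontal and vertical crossings of a box are conditionally independent given its shape. He combines this with the elementary symmetries of $\Z^2$ to construct a large class of invariances, some of them stated only for i.i.d.\ weights. Our Lemma \ref{lem:glue} is his gluing argument, applied to a periodic tiling. What is new in the plane is the pairwise criterion, the proof that gluing reaches every family satisfying it, and the converse.

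For the stochastic colored six-vertex model, Galashin \cite{Gal21} proves that a transformation preserving the law of each of a collection of height functions preserves their joint law. These height functions have their endpoints on the two boundary paths of a skew domain. The polymer counterpart is the third special case above, in which \ref{C1} alone suffices. Theorem \ref{thm:plane} shows that for unrestricted endpoints the one-point laws are no longer enough, but the two-point laws are. A combinatorial precursor is Rubey's theorem on rearranging moon polyominoes \cite{Rub11}. Their maximal rectangles cross one another, so \ref{C2} is vacuous there. Half-space invariances were recently obtained in \cite{DZ26,Lou26}; we do not treat that geometry. In periodic environments, we know of no earlier result in which endpoints are shifted relative to one another.

\subsection{Zero-temperature analogues}\label{sec:zero_intro}

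Let $G_k^X(u):=\max_\pi\sum_{x\in\pi}X_x$, with $\pi$ as in \eqref{eq:Zk}, and let $G^X:=G_1^X$.

\begin{theorem}\label{thm:zero}
Theorems \ref{thm:main}, \ref{thm:plane}, and \ref{thm:converse} remain true with $G_k$ in place of $\log Z_k$, if all the weights $X_{(i,j)}$ are exponential with rate $a_i+b_j$, or if all are geometric with $\mathbb P(X_{(i,j)}\ge n)=e^{-n(a_i+b_j)}$ for $n\in\Z_{\ge0}$.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec:comb} is deterministic and describes the structure of causal families. Section \ref{sec:invariance} proves Theorem \ref{thm:main}, and Section \ref{sec:converse} proves the two converses. Appendix \ref{app} states the two results that we take from the literature and proves Theorem \ref{thm:zero}.

\subsection{Notation and conventions}
We write $\ii{m,n}=[m,n]\cap\Z$. Two sets \emph{meet} if they intersect, and they \emph{overlap} if they meet and neither contains the other. The \emph{components} of a family of sets are its connected components under the relation of meeting. For a family $K$ of boxes, put $I_K=\bigcup_{u\in K}I_u$ and $J_K=\bigcup_{u\in K}J_u$. Orbits, translates, and stabilizers refer to the action of $\Lambda$. A rectangle is \emph{admissible} if its image under $\phi$ is a rectangle. Every statement about columns has a transposed version about rows, in which $\preceq$ is reversed.

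\section{Combinatorial properties of causal families}\label{sec:comb}

Fix a rearrangement $\phi=\sigma\times\tau$. An interval $A$ of columns is \emph{common} if $\sigma(A)$ is an interval. The union of a connected family of common intervals is common. For $i\ne i'$, let $s(i,i')\in\{\pm1\}$ be the sign of $(\sigma(i)-\sigma(i'))/(i-i')$. For common intervals $A,B$ and $\eps\in\{\pm1\}$, we say that
\begin{itemize}
\item $A$ is \emph{$\eps$-separated in $B$} if $s(i,i')=\eps$ for all $i\in A$ and $i'\in B\setminus A$;
\item $B$ \emph{has sign $\eps$} if $B$ is the disjoint union of nonempty sets $B'$ and $B''$ with $s=\eps$ on $B'\times B''$.
\end{itemize}
We use the same words for rows, with $\tau$ in place of $\sigma$. An ordered pair $(u,v)$ of boxes is a \emph{corner pair} if $u$ meets $v$, $I_u\not\subseteq I_v$, and $J_u\not\subseteq J_v$. These are the pairs for which \ref{C2} is not vacuous.

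\begin{lemma}\label{lem:basic}
Let $A$ and $B$ be common intervals.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item\label{it:module} If $i\notin A$, then $s(i,\cdot)$ is constant on $A$.
\item\label{it:unique} The interval $B$ has at most one sign.
\item\label{it:overlap} If $A$ and $B$ overlap, then for some $\eps$ both have sign $\eps$ and both are $\eps$-separated in $A\cup B$.
\item\label{it:corner} If $(u,v)$ is a corner pair in a causal family, then for some $\eps$ the interval $I_v$ is $\eps$-separated in $I_u$, the interval $J_v$ is $\eps$-separated in $J_u$, and both $I_u$ and $J_u$ have sign $\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{it:module}, $i$ lies on one side of $A$ and $\sigma(i)$ lies on one side of $\sigma(A)$. For \ref{it:unique}, if $B$ has sign $\eps$, then the pairs with $s=\eps$ form a connected graph on $B$, which rules out the sign $-\eps$. In \ref{it:overlap}, the sets $A\setminus B$, $A\cap B$, $B\setminus A$ are consecutive intervals, and so are their images, in the same or the opposite order.

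For \ref{it:corner}, fix $y\in u\cap v$. By \ref{C2}, the sign attached to $(i,y_1)$ equals the sign attached to $(j,y_2)$ for all $i\in I_u\setminus I_v$ and $j\in J_u\setminus J_v$. Both sets are nonempty, so all these signs have one value $\eps$. Now apply \ref{it:module}.
\end{proof}

\begin{definition}
A connected family $K$ of admissible boxes is \emph{rigid} if there is a single $\eps$ such that, for every $u\in K$, the interval $I_u$ is $\eps$-separated in $I_K$ and the interval $J_u$ is $\eps$-separated in $J_K$. A periodic family is \emph{irreducible} if it is not the disjoint union of two nonempty periodic families $E^-\preceq E^+$.
\end{definition}

\begin{proposition}\label{prop:structure}
If $E$ is causal and irreducible and has finitely many orbits, then every component of $E$ is rigid.
\end{proposition}

The proof uses strong intervals, a notion from the substitution decomposition of permutations (see \cite{AA05}). The following form of the definition is convenient here. A common interval $P$ is \emph{strong} if there is no $\eps$ such that $P$ has sign $\eps$ and is $\eps$-separated in a strictly larger common interval.

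\begin{lemma}\label{lem:strong}
A strong interval $P$ overlaps no common interval. If $(p,q)\in\Lambda$, then $P$ and $P+p$ are equal or disjoint.
\end{lemma}
\begin{proof}
The first claim follows from Lemma \ref{lem:basic}\ref{it:overlap}. Since $P+p$ is common, a failure of the second claim gives $P\subsetneq P+p$, after replacing $p$ by $-p$ if necessary. Each $i\in(P+p)\setminus P$ has $i-p\in P$ and $s(i,i-p)=1$. So $P$ is $1$-separated in $P+p$. By translation, $P-p$ is $1$-separated in $P$, so $P$ has sign $1$. Then $P$ is not strong.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $E$ be causal, irreducible, and connected, and let $P$ be strong. If $I_v\subsetneq P$ for some $v\in E$, then $I_E\subseteq P$.
\end{lemma}
\begin{proof}
Call $u\in E$ \emph{narrow} if $I_u\subsetneq P$, \emph{full} if $I_u=P$, and \emph{wide} if $I_u\supsetneq P$. By Lemma \ref{lem:strong}, every box with a column in $P$ has one of these types. A \emph{chain} is a sequence $v_0,\dots,v_n$ in $E$, with $n\ge0$, such that $v_0$ is narrow, the other terms are full or wide, and
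\[
v_{k+1}\text{ meets }v_k\quad\text{and}\quad J_{v_{k+1}}\not\subseteq J_{v_k}\qquad(0\le k<n).
\]

We claim that no chain ends in a wide box. Otherwise take a shortest one, so that $v_1,\dots,v_{n-1}$ are full. If $n=1$, then $(v_1,v_0)$ is a corner pair, and $I_{v_0}$ is $\eps$-separated in $I_{v_1}$ for some $\eps$. Since $I_{v_0}\subsetneq P\subsetneq I_{v_1}$, the interval $P$ has sign $\eps$. By Lemma \ref{lem:basic}\ref{it:module}, it is also $\eps$-separated in $I_{v_1}$. This is impossible, because $P$ is strong.

Let $n\ge2$. All the boxes of the chain contain the columns $I_{v_0}$, so two of them meet as soon as their rows do. If $J_{v_k}\subseteq J_{v_{k+1}}$ for some $1\le k<n$, then $v_{k+1}$ meets $v_{k-1}$ and $J_{v_{k+1}}\not\subseteq J_{v_{k-1}}$, so $v_k$ could be deleted. Hence $J_{v_k}$ and $J_{v_{k+1}}$ overlap for $1\le k<n$. By Lemma \ref{lem:basic}\ref{it:unique}--\ref{it:overlap}, the intervals $J_{v_1},\dots,J_{v_n}$ all have the same sign $\eps$. Apply Lemma \ref{lem:basic}\ref{it:corner} twice. The corner pair $(v_1,v_0)$ shows that $P=I_{v_1}$ has sign $\eps$. The corner pair $(v_n,v_{n-1})$ shows that $P=I_{v_{n-1}}$ is $\eps$-separated in $I_{v_n}$. This is again impossible, and the claim follows.

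Let $D$ be the set of last terms of chains. It contains all narrow boxes and no wide ones. Suppose that $v\in D$ meets $u\in E\setminus D$. Then $u$ is full or wide, so $I_v\subseteq P\subseteq I_u$. Also $J_u\subseteq J_v$, since otherwise a chain ending in $v$ would extend to $u$. Thus $D\preceq E\setminus D$.

By translation, the set $E^-$ of all translates of members of $D$ satisfies $E^-\preceq E\setminus E^-$. Irreducibility gives $E^-=E$, so each $I_u$ lies in a translate of $P$. These translates are equal or disjoint, and $E$ is connected. Hence $I_E\subseteq P$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $E$ be causal, irreducible, and connected. Suppose that $u_0,v_0\in E$, that $I_{u_0}$ has sign $\eps$, and that $I_{v_0}$ meets $I_{u_0}$ without containing it. Then $I_u$ is $\eps$-separated in $I_E$ for every $u\in E$.
\end{lemma}
\begin{proof}
Let $P$ be the union of all common intervals $B\supseteq I_{u_0}$ in which $I_{u_0}$ is $\eps$-separated. Then $P$ is the largest such interval, and it has sign $\eps$. If $P$ were $\eps$-separated in a larger common interval, then $I_{u_0}$ would be too. So $P$ is strong. As $I_{v_0}$ meets $P$ without containing it, Lemma \ref{lem:strong} gives $I_{v_0}\subsetneq P$. Lemma \ref{lem:trap} then gives $I_E\subseteq P$.

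Consider the graph on $P$ whose edges are the pairs with $s=-\eps$, and let $Q$ be one of its connected components. If $i<i'<i''$ and $\{i,i''\}$ is an edge, then so is $\{i,i'\}$ or $\{i',i''\}$. Hence $Q$ is an interval. The same argument in $\sigma(P)$ shows that $Q$ is common.

We check that $Q$ is strong. Being connected, it does not have sign $\eps$. Suppose it is $(-\eps)$-separated in a common interval $B\supsetneq Q$. Then $B\cap P=Q$, because $Q$ is a component. Moreover $Q\ne P$, because $P$ has sign $\eps$. So $B$ overlaps $P$, which Lemma \ref{lem:strong} forbids.

Since $I_{u_0}$ has sign $\eps$ and is $\eps$-separated in $P$, it is a union of at least two components. By Lemma \ref{lem:trap}, no $I_u$ is then a proper subset of a component. No $I_u$ overlaps a component either. Hence each $I_u$ is a union of components, and so it is $\eps$-separated in $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
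Let $K$ be a component of $E$ and let $\Lambda_K$ be its stabilizer. Then $K$ has finitely many $\Lambda_K$-orbits. It is irreducible for $\Lambda_K$: given a splitting $K^-\preceq K^+$, the translates of $K^-$ and their complement would split $E$. We may therefore assume that $E$ is connected.

If $E$ has a corner pair $(u_0,v_0)$, then $I_{u_0}$ and $J_{u_0}$ have the same sign by Lemma \ref{lem:basic}\ref{it:corner}. Lemma \ref{lem:spread} and its transpose show that $E$ is rigid.

Suppose now that there is no corner pair, so that
\begin{equation}\label{eq:nocorner}
\text{if $u$ meets $v$ and $I_u\not\subseteq I_v$, then $J_u\subseteq J_v$.}
\end{equation}
Call two boxes \emph{linked} if they meet and their column sets overlap. By \eqref{eq:nocorner}, linked boxes have the same rows. Links generate an equivalence relation on $E$. Let $r(u)\le\infty$ be the number of columns covered by the class of $u$. Then $|I_u|\le r(u)$, with equality exactly when the class is $\{u\}$. We claim that
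\begin{equation}\label{eq:rank}
\text{if $u$ meets $v$, their classes differ, and $I_v\subseteq I_u$, then $r(v)\le|I_u|$.}
\end{equation}
Indeed, a box $v'$ linked to $v$ meets $u$ and is not linked to $u$, so $I_{v'}$ and $I_u$ are nested. Since $I_v\not\subseteq I_{v'}$, we must have $I_{v'}\subseteq I_u$. Repeating this argument along links proves \eqref{eq:rank}.

Let $\rho(u)=\bigl(r(u),\mathbf 1_{\{|I_u|=r(u)\}}\bigr)$, ordered lexicographically. This function is constant on classes and on orbits. Suppose that $u$ meets $v$ and $\rho(v)<\rho(u)$. The classes differ, so the column sets are nested. If $I_u\subseteq I_v$, then \eqref{eq:rank} gives $r(u)\le|I_v|\le r(v)$, and hence $\rho(u)\le\rho(v)$. So $I_v\subsetneq I_u$, and \eqref{eq:nocorner} gives $v\preceq u$. If $\rho$ were not constant, its minimizers would therefore split $E$. Thus $\rho$ is constant, and there are two cases.

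If no class is a singleton, then \eqref{eq:rank} shows that boxes from different classes never meet, so $E$ is a single class. Lemma \ref{lem:spread}, applied to a linked pair, gives the column condition for rigidity. The row condition is vacuous, since all boxes have the same rows.

If all classes are singletons, then all boxes have the same width, and boxes that meet have nested, hence equal, column sets. So all boxes have the same columns. The transposed argument shows that either $E$ is rigid or all boxes also have the same rows. In the latter case $E$ is a single box, which is rigid.
\end{proof}

\section{Invariance of joint laws}\label{sec:invariance}

In this section we prove Theorem \ref{thm:main}. We give an unbounded rectangle the empty vector as its shape. A periodic family of admissible rectangles is called \emph{invariant} under $\phi$ if \eqref{eq:main} holds for it, for all parameters. We use two simple rules.

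\emph{Composition.} If $E$ is invariant under $\phi_1$ and $\phi_1(E)$ is invariant under $\phi_2$, then $E$ is invariant under $\phi_2\phi_1$.

\emph{Locality.} A periodic family of admissible boxes is invariant if each component $K$ is invariant when $\Lambda$ is replaced by the stabilizer $\Lambda_K$. Indeed, components in different orbits use independent weights, and translates of a component have identical shapes. Two sites covered by $K$ are congruent modulo $\Lambda$ only if they are congruent modulo $\Lambda_K$. All of this remains true after applying $\phi$.

For a box $u$, let $H(u)$ be the collection of all multi-path partition functions from a set of sites in the left column of $u$ to an equally large set in its right column. Define $V(u)$ in the same way, from the bottom row to the top row. Each of $H(u)$ and $V(u)$ contains $\sh(u)$. If $J'\subseteq J$, then $H(I\times J')$ is part of $H(I\times J)$. Summing over the rows in which the paths pass from one strip to the next shows that
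\begin{equation}\label{eq:concat}
\text{if $I$ is partitioned into intervals $A_1,\dots,A_r$, then $H(I\times J)$ is a function of $\bigl(H(A_k\times J)\bigr)_{k\le r}$.}
\end{equation}

\subsection{Rigid families}

Let $K$ be rigid with sign $\eps$. The vertical sides of its boxes cut the common interval $I_K$ into finite intervals, which we call \emph{column blocks}. \emph{Row blocks} are defined likewise. We have
\begin{equation}\label{eq:blocks}
s(i,i')=\eps\quad\text{whenever $i$ and $i'$ lie in different column blocks.}
\end{equation}
To see this, take $u\in K$ with a side between $i$ and $i'$. If $I_u$ contains one of them, then \eqref{eq:blocks} holds by definition. Otherwise $I_u$ lies between them, and we compare both with a column of $u$. It follows that $\sigma$ maps the blocks onto consecutive intervals, in the same order if $\eps=1$ and in the opposite order if $\eps=-1$.

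\begin{proposition}\label{prop:rigid}
A periodic family of admissible boxes whose components are rigid is invariant.
\end{proposition}
\begin{proof}
By locality, we may assume that the family $K$ is connected, with sign $\eps$. By the preceding paragraph, there is $c\in\Z^2$ such that $g(x)=\eps x+c$ and $\phi$ give the same image to each product of a column block and a row block.

If $(p,q)\in\Lambda$ and $p\neq0$, then $i$ and $i+p$ lie in different blocks for $i\in I_K$, and $s(i,i+p)=1$. The same holds for rows. So $\eps=1$ unless $\Lambda=\{0\}$, and in either case $g$ is a rearrangement. Every family is invariant under $g$. Replacing $\phi$ by $g^{-1}\phi$, we may assume that $\sigma$ and $\tau$ preserve each block. By composition and transposition, we may also assume that $\tau=\id$.

It suffices to treat a subfamily $F\subseteq K$ with finitely many orbits. We may change $\sigma$ to the identity outside $I_F$. Let $p\Z$ be the projection of $\Lambda$ to the first coordinate. Then $\sigma$ is a finite product of maps $\sigma_k$, where $k$ and $k+1$ lie in one block and $\sigma_k$ exchanges $k+np$ with $k+1+np$ for all $n\in\Z$. Each of these maps fixes every box of $F$, so we may take $\sigma=\sigma_k$.

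The strip $C=\{k,k+1\}\times\Z$ has stabilizer $\{0\}\times N\Z$ for some $N\ge0$, and its distinct translates are disjoint. If $N\ge1$, apply the transform of Lemma \ref{lem:pitman} to the weights in $C$. If $N=0$, only finitely many boxes of $F$ meet $C$, and we choose a finite interval $W$ containing their rows. We then regard $\{k,k+1\}\times W$ as one period, apply the transform there, and exchange the two weights in each remaining row of $C$.

In both cases, copy the new weights to the translates of $C$ and keep all other weights. By Lemma \ref{lem:pitman}, the result has the law of $\phi X$. A box $u\in F$ that meets a translate of $C$ contains both of its columns. Lemma \ref{lem:pitman} and \eqref{eq:concat} therefore show that $H(u)$ is unchanged, and with it $\sh(u)$.
\end{proof}

\subsection{Gluing along tilings}

A \emph{tiling} is a periodic partition of $\Z^2$ into admissible rectangles. Since a tiling $\cT$ covers every site, $E^-\preceq\cT\preceq E^+$ implies $E^-\preceq E^+$. In the next two lemmas, $E^-$ and $E^+$ are periodic families of admissible rectangles. The first lemma follows the argument of \cite{Dau22}.

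\begin{lemma}\label{lem:glue}
Let $\cT$ be a tiling with $E^-\preceq\cT\preceq E^+$. If $E^-\cup\cT$ and $\cT\cup E^+$ are invariant, then so is $E^-\cup\cT\cup E^+$.
\end{lemma}
\begin{proof}
The tiles $T$ that meet a box $u\in E^+$ cut it into the strips $I_T\times J_u$. By \eqref{eq:concat}, $\sh(u)$ is a function of the arrays $H(T)$ of the bounded tiles and of the weights in the unbounded tiles that meet $u$. The same is true for a box of $E^-$, with $V$ in place of $H$.

A tile that meets a box of $E^+$ has finitely many columns, and one that meets a box of $E^-$ has finitely many rows. So each orbit of unbounded tiles is used by at most one of the two families. Different orbits of tiles carry independent weights. A bounded tile is disjoint from its nontrivial translates, so its own weights are independent and Lemma \ref{lem:CI} applies to it. It follows that the shapes of $E^-$ and those of $E^+$ are conditionally independent given the shapes of $\cT$.

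The joint law of all the shapes is thus determined by its marginals on $E^-\cup\cT$ and $\cT\cup E^+$. The same holds for the images under $\phi$, because $\phi$ preserves inclusions of row and column sets. The two pairs of marginals agree by assumption.
\end{proof}

\begin{lemma}\label{lem:interface}
Suppose that $E^-\preceq E^+$. Place a bond between horizontal neighbors that lie in a common member of $E^-$, and between vertical neighbors that lie in a common member of $E^+$. The clusters of these bonds form a tiling $\cS=\cS(E^-,E^+)$ with $E^-\preceq\cS\preceq E^+$.
\end{lemma}
\begin{proof}
Since $E^-\preceq E^+$, the two ends of a horizontal bond lie in the same members of $E^+$, and the two ends of a vertical bond lie in the same members of $E^-$. Suppose that a unit square has a horizontal and a vertical bond among its sides. A member of $E^+$ containing the vertical bond also contains the horizontal one, and hence the whole square. Likewise some member of $E^-$ contains the square. So all four sides are bonds.

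For $x=(i,j)$, let $I(x)\times\{j\}$ and $\{i\}\times J(x)$ be the maximal horizontal and vertical runs of bonds through $x$. By the previous paragraph, $I(\cdot)$ and $J(\cdot)$ agree at the two ends of every bond. Hence the cluster of $x$ is $I(x)\times J(x)$. Any two consecutive elements of $I(x)$ lie in a common interval $I_v\subseteq I(x)$ with $v\in E^-$, so $I(x)$ is common. The same holds for $J(x)$. Thus $\cS$ is a tiling.

If $x\in v\in E^-$, then $I_v\subseteq I(x)$ by construction, and $J_v\supseteq J(x)$ because no vertical bond leaves $v$. So $E^-\preceq\cS$, and by transposition $\cS\preceq E^+$.
\end{proof}

\begin{lemma}\label{lem:two}
If $\cT\preceq\cT'$ are tilings, then $\cT\cup\cT'$ is invariant.
\end{lemma}
\begin{proof}
The nonempty intersections $T\cap T'=I_T\times J_{T'}$ form a tiling $\cR$ with $\cT\preceq\cR\preceq\cT'$. By Lemma \ref{lem:glue} and transposition, it suffices to treat $\cR\cup\cT'$. Each component of the boxes in this family consists of a box $u=I\times J$ and a partition of $u$ into admissible strips $A_1\times J,\dots,A_r\times J$, with $r\ge1$. By locality, we may consider one component and take $\Lambda=\{0\}$.

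If $\phi$ keeps the strips in order, the component is rigid with sign $1$ and Proposition \ref{prop:rigid} applies. Every other order is reached by exchanging adjacent strips. By composition, it remains to treat the case in which $\tau=\id$ and $\sigma$ exchanges two adjacent intervals $A_k$ and $A_{k+1}$, is increasing on each, and fixes all other columns.

Let $\cS$ be the tiling made of $Q=(A_k\cup A_{k+1})\times J$, the other strips, and the single sites outside $u$. Let $E^-=\{A_k\times J,\,A_{k+1}\times J\}$ and $E^+=\{u\}$, so that $E^-\preceq\cS\preceq E^+$. In $E^-\cup\cS$, the component of $Q$ is rigid with sign $-1$. In $\cS\cup E^+$, the component of $u$ is rigid with sign $1$. In both cases the row condition is vacuous, and all other components are single boxes. Proposition \ref{prop:rigid} and Lemma \ref{lem:glue} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

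Splitting a family introduces new tiles, so we strengthen the statement before using induction. Call a periodic family $E$ of admissible boxes \emph{robust} if $\cT\cup E\cup\cT'$ is invariant for all tilings $\cT\preceq\cT'$ such that $\cT\preceq E\preceq\cT'$.

\begin{proposition}\label{prop:robust}
A periodic family $E$ of admissible boxes whose components are rigid is robust.
\end{proposition}
\begin{proof}
Fix $\cT$ and $\cT'$ as above, and let $\Omega$ be the union of the boxes of $E$. We insert two tilings that are built from blocks inside $\Omega$.

For each component $K$ and each of its column blocks $B$, divide the intervals $J_u$ with $u\in K$ and $I_u\supseteq B$ into components. Let $\cA$ consist of all rectangles $B\times J^*$, where $J^*$ is the union of one of these components. They are admissible, they partition $\Omega$ periodically, and $\cA\preceq E$.

We also have $\cA\preceq\cT'$. Indeed, if $T'\in\cT'$ meets $B\times J^*$, then it meets some $u\in E$ with $B\subseteq I_u$ and $J_u\subseteq J^*$, and $B\times J^*\preceq u\preceq T'$. Lemma \ref{lem:interface} therefore gives a tiling
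\[
\cS:=\cS(\cT\cup\cA,\;E\cup\cT').
\]
Let $\cB$ be the transposed version of $\cA$, built from row blocks. Then $E\preceq\cB$, and $\cS\preceq E$ implies $\cS\preceq\cB$ as above. So we may also define
\[
\cS':=\cS(\cS\cup E,\;\cB\cup\cT').
\]
These tilings satisfy $\cT\preceq\cS\preceq\cS'\preceq\cT'$ and $\cS\preceq E\preceq\cS'$.

Consider a bond of $\cS$ with an end in a box $u$ of a component $K$. If it is horizontal, it lies in $u$. If it is vertical, it lies in a box of $E$, which must belong to $K$, or in a tile $T'\in\cT'$. In the latter case $J_{T'}\subseteq J_u$, so the bond lies in $u$. Hence a tile of $\cS$ that meets $u$ is covered by $K$, and its row set is a union of intervals $J_{u'}$ with $u'\in K$. Its column set is a union of column blocks, because $\cA\preceq\cS$. The tile is therefore a union of products of blocks of $K$. The transposed argument gives the same conclusion for $\cS'$.

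Outside $\Omega$, the horizontal bonds of both tilings come from $\cT$ and the vertical bonds come from $\cT'$. So $\cS$ and $\cS'$ have the same tiles there.

Thus each component of the boxes in $\cS\cup E\cup\cS'$ is either a single tile or a component of $E$ enlarged by boxes made of its blocks. By \eqref{eq:blocks}, it is rigid. Proposition \ref{prop:rigid} shows that $\cS\cup E\cup\cS'$ is invariant. The families $\cT\cup\cS$ and $\cS'\cup\cT'$ are invariant by Lemma \ref{lem:two}. Applying Lemma \ref{lem:glue} along $\cS$ and then along $\cS'$, we find that $\cT\cup\cS\cup E\cup\cS'\cup\cT'$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Periodic subfamilies of a causal family are causal, and \eqref{eq:main} concerns finite-dimensional laws. So we may assume that $E$ has finitely many orbits. We prove by induction on their number that $E$ is robust.

If $E$ is irreducible, this follows from Propositions \ref{prop:structure} and \ref{prop:robust}. Otherwise $E$ is the disjoint union of families $E^-\preceq E^+$ with fewer orbits, and both are robust. Given $\cT$ and $\cT'$ as in the definition, Lemma \ref{lem:interface} provides a tiling $\cS$ with
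\[
\cT\cup E^-\preceq\cS\preceq E^+\cup\cT'.
\]
By robustness, $\cT\cup E^-\cup\cS$ and $\cS\cup E^+\cup\cT'$ are invariant. By Lemma \ref{lem:glue}, so is their union. Hence $E$ is robust.

Finally, take $\cT$ to be the tiling by the lines $\{i\}\times\Z$ and $\cT'$ the tiling by the lines $\Z\times\{j\}$. This gives \eqref{eq:main}.
\end{proof}

\section{Covariances and the necessity of causality}\label{sec:converse}

A failure of \ref{C2} involves only two rows and two columns. We isolate them by a choice of parameters.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We first pass to zero temperature. If $e^{-Y}\sim\mathrm{Gamma}(\delta\theta)$, then $\delta Y\deq\xi-\delta\log\gamma$, where $\xi$ is exponential with rate $\theta$ and $\gamma\sim\mathrm{Gamma}(1+\delta\theta)$ is independent of $\xi$. The last term tends to $0$ in $L^2$ as $\delta\to0$. Moreover, $|\log Z^X(u)-G^X(u)|$ is bounded by a constant depending only on $u$, and $G^X(u)$ is homogeneous and Lipschitz in $X$. Apply \eqref{eq:cov} with parameters $\delta a,\delta b$, multiply by $\delta^2$, and let $\delta\to0$. For exponential weights and all parameters, we get
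\begin{equation}\label{eq:covG}
\Cov\bigl(G^X(u),G^X(v)\bigr)=\Cov\bigl(G^{\phi X}(\phi(u)),G^{\phi X}(\phi(v))\bigr).
\end{equation}

Suppose that \ref{C2} fails for $u,v$ and the sites $x=(i,j)$ and $y=(i',j')$. Put
\[
A=X_{(i,j)},\qquad B=X_{(i,j')},\qquad C=X_{(i',j)},\qquad D=X_{(i',j')}.
\]
We locate the copies of these four weights in $u$ and $v$.

In case \ref{it:small}, the box $u$ is disjoint from its nontrivial translates, so the four weights are independent and each occurs once in $u$. The only translate of $v$ that meets $u$ is $v$ itself. Hence $D$ occurs once in $v$, and $A,B,C$ do not occur there. Set $m=1$ and $n=0$.

In case \ref{it:generic}, we have $\tau=\id$, so the failure means that $s(i,i')=-1$. It therefore persists for every choice of $j\in J_u\setminus J_v$ and $j'\in J_u\cap J_v$, and we choose these rows to be adjacent. A horizontal side of $v$ passes between them. Since $I_u\ne I_v$, the two boxes are not translates. So this side is not congruent modulo $N$ to a side of $u$ or to the other side of $v$. In particular, $N\ge2$. It follows that each pair of rows $\{j,j'\}+kN$ lies inside or outside $J_u$, and for $k\ne0$ it also lies inside or outside $J_v$. Let $m\ge1$ and $n\ge0$ be the numbers of pairs inside $J_u$ and $J_v$, respectively. In this case, set $M=0$.

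In both cases, let $a$ equal $\frac12$ on $\{i,i'\}+M\Z$, let $b$ equal $\frac12$ on $\{j,j'\}+N\Z$, and send all other parameters to infinity. All weights other than the copies of $A,B,C,D$ tend to $0$ in $L^2$. Thus \eqref{eq:covG} holds when these other weights vanish and $A,B,C,D$ are i.i.d.\ exponential. In that environment,
\[
G^X(v)=G^{\phi X}(\phi(v))=(n+1)D+nC.
\]
An optimal path across $u$ changes between columns $i$ and $i'$ within one of the $m$ pairs of rows. Optimizing over this pair gives
\[
G^X(u)=(m-1)\max(A+B,C+D)+
\begin{cases}
A+D+\max(B,C)&\text{if $x,y$ is timelike},\\
B+C+\max(A,D)&\text{otherwise}.
\end{cases}
\]
The same formula holds for $G^{\phi X}(\phi(u))$, with the other alternative. The difference of these two passage times is $\pm(\min(A,D)-\min(B,C))$. Up to sign, the two sides of \eqref{eq:covG} therefore differ by
\[
(n+1)\Cov\bigl(\min(A,D),D\bigr)-n\Cov\bigl(\min(B,C),C\bigr)=\Cov\bigl(\min(A,D),D\bigr).
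\]
This is positive, because $d\mapsto\Ex\min(A,d)$ is strictly increasing. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Theorem \ref{thm:main} shows that \ref{it:causal} implies \ref{it:law}. The free energies are square integrable, so \ref{it:law} implies \ref{it:cov}.

Assume \ref{it:cov} and fix a column $i$. Take $b\equiv0$ and $a_i=\delta$, with all other entries of $a$ equal to $1$. If $i\notin I_u$, then $\Ex\log Z^X(u)$ does not depend on $\delta$. If $i\in I_u$, it tends to infinity as $\delta\to0$, as one sees by keeping a single path. The distinguished column of $\phi X$ is $\sigma(i)$, so equality of the means gives $I_{f(u)}=\sigma(I_u)$. In the same way, $J_{f(u)}=\tau(J_u)$. Hence $f(u)=\phi(u)$ and \ref{C1} holds. Theorem \ref{thm:converse}\ref{it:small} with $M=N=0$ now gives \ref{C2}.
\end{proof}

\appendix
\section{Results from the literature and the zero-temperature case}\label{app}

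\subsection{The Pitman transform and conditional independence}

The following two lemmas hold for the inverse-gamma polymer and for both last-passage models of Theorem \ref{thm:zero}. In the latter cases, $H$, $V$, and $\sh$ consist of multi-path last-passage times.

The first lemma combines \cite[Theorem 1.4 and Proposition 4.1]{EKL25}. In zero temperature, it combines \cite[Theorem 1.9 and Propositions A.6--A.7]{EKL25}. Up to conventions, the transform is the birational $R$-matrix studied in \cite{KNY02}.

\begin{lemma}[\cite{EKL25}]\label{lem:pitman}
Let $N\ge1$. Consider weights on $\{1,2\}\times\Z$ that are $N$-periodic in the second coordinate and independent within one period, with parameter $a_i+b_j$ at $(i,j)$. The periodic Pitman transform maps them to weights of the same kind with $a_1$ and $a_2$ exchanged. It leaves $H(\{1,2\}\times J)$ unchanged for every finite interval $J$.
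\end{lemma}

\begin{lemma}[\cite{Dau22}]\label{lem:CI}
Suppose that the weights in a box $u$ are independent, with parameter $a_i+b_j$ at $(i,j)$. Then $H(u)$ and $V(u)$ are conditionally independent given $\sh(u)$.
\end{lemma}

We recall why Lemma \ref{lem:CI} holds. For $u=\ii{1,m}\times\ii{1,n}$, let $P$ list the shapes of the boxes $\ii{1,m}\times\ii{1,j}$ with $j\le n$, and let $Q$ list those of $\ii{1,i}\times\ii{1,n}$ with $i\le m$. Then $H(u)$ is a function of $P$ and $V(u)$ is a function of $Q$; see \cite{NY04,Cor21,Dau22}. The geometric RSK correspondence records $(P,Q)$ in an $m\times n$ array $t$, with the ratios $Z_k/Z_{k-1}$ of one shape along each diagonal. The two lists share only the diagonal that records $\sh(u)$.

By \cite[Theorems 3.1 and 3.2]{OSZ14}, the bijection $X\mapsto\log t$ preserves Lebesgue measure, and
\[
\sum_{i,j}e^{-X_{(i,j)}}=\frac1{t_{1,1}}+\sum_{i,j}\frac{t_{i-1,j}+t_{i,j-1}}{t_{i,j}},
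\]
where entries outside the array are $0$. Each ratio involves two neighboring diagonals. The row sums of $X$ are functions of $P$, and its column sums are functions of $Q$. So the density of $\log t$ is a function of $P$ times a function of $Q$, which gives the conditional independence. In zero temperature, the same factorization comes from the ordinary RSK correspondence.

\subsection{Proof of Theorem \ref{thm:zero}}

Section \ref{sec:comb} does not involve the weights. Section \ref{sec:invariance} uses them only through independence, the lattice symmetries of shapes, property \eqref{eq:concat}, and Lemmas \ref{lem:pitman} and \ref{lem:CI}. All of these hold for last-passage times, with the sum behind \eqref{eq:concat} replaced by a maximum. This proves the analogue of Theorem \ref{thm:main}.

For the analogue of Theorem \ref{thm:converse}, the hypothesis is \eqref{eq:covG} itself. The rest of that proof needs only that the weights are nonnegative, that they tend to $0$ in $L^2$ as their parameter tends to infinity, and that $A,B,C,D$ are i.i.d.\ with finite variance and unbounded support. These facts hold for both exponential and geometric weights. Finally, in both models the mean of a weight tends to infinity as its parameter tends to $0$, so the proof of Theorem \ref{thm:plane} applies as well. \qed

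\begin{thebibliography}{BEMSS26}

\bibitem[AA05]{AA05}
M.~H. Albert and M.~D. Atkinson.
Simple permutations and pattern restricted permutations.
\emph{Discrete Math.} 300, 2005.

\bibitem[BEMSS26]{BEMSS26}
E.~Bates, E.~Emrah, J.~Martin, T.~Sepp\"al\"ainen, and E.~Sorensen.
Permutation invariance in last-passage percolation and the distribution of the Busemann process.
\emph{Probab. Theory Related Fields}, 2026. arXiv:2506.12641.

\bibitem[BGW22]{BGW22}
A.~Borodin, V.~Gorin, and M.~Wheeler.
Shift-invariance for vertex models and polymers.
\emph{Proc. Lond. Math. Soc.} 124, 2022. arXiv:1912.02957.

\bibitem[CGS26]{CGS26}
I.~Corwin, Y.~Gu, and E.~Sorensen.
Periodic Pitman transforms and jointly invariant measures.
\emph{Comm. Math. Phys.} 407, article 49, 2026.

\bibitem[Cor21]{Cor21}
I.~Corwin.
Invariance of polymer partition functions under the geometric RSK correspondence.
\emph{Adv. Stud. Pure Math.} 87, 2021. arXiv:2001.01867.

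\bibitem[COSZ14]{COSZ14}
I.~Corwin, N.~O'Connell, T.~Sepp\"al\"ainen, and N.~Zygouras.
Tropical combinatorics and Whittaker functions.
\emph{Duke Math. J.} 163, 2014.

\bibitem[Dau22]{Dau22}
D.~Dauvergne.
Hidden invariance of last passage percolation and directed polymers.
\emph{Ann. Probab.} 50, 2022. arXiv:2002.09459.

\bibitem[DZ26]{DZ26}
D.~Dauvergne and L.~Zhang.
The directed landscape in half-space.
arXiv:2604.10020, 2026.

\bibitem[EKL+25]{EKL25}
E.~R. Engel, B.~J. Kra-Caskey, O.~Lazorenko, C.~H. Maia de Oliveira, E.~Sorensen, I.~Wong, R.~Xu, and X.~Zhang.
The discrete periodic Pitman transform: invariances, braid relations, and Burke properties.
arXiv:2508.05603, 2025.

\bibitem[Gal21]{Gal21}
P.~Galashin.
Symmetries of stochastic colored vertex models.
\emph{Ann. Probab.} 49, 2021. arXiv:2003.06330.

\bibitem[KNY02]{KNY02}
K.~Kajiwara, M.~Noumi, and Y.~Yamada.
Discrete dynamical systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry.
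\emph{Lett. Math. Phys.} 60, 2002.

\bibitem[Lou26]{Lou26}
Y.~Lou.
Invariance in half-space last passage percolation and directed polymers.
arXiv:2610.37694, 2026.

\bibitem[NY04]{NY04}
M.~Noumi and Y.~Yamada.
Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions.
\emph{Adv. Stud. Pure Math.} 40, 2004.

\bibitem[OSZ14]{OSZ14}
N.~O'Connell, T.~Sepp\"al\"ainen, and N.~Zygouras.
Geometric RSK correspondence, Whittaker functions and symmetrized random polymers.
\emph{Invent. Math.} 197, 2014. arXiv:1210.5126.

\bibitem[Rub11]{Rub11}
M.~Rubey.
Increasing and decreasing sequences in fillings of moon polyominoes.
\emph{Adv. in Appl. Math.} 47, 2011. arXiv:math/0604140.

\bibitem[Web79]{Web79}
R.~R. Weber.
The interchangeability of $\cdot/M/1$ queues in series.
\emph{J. Appl. Probab.} 16, 1979.

\end{thebibliography}
\end{document}
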